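\documentclass[reqno, 12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\Db}[1]{\operatorname{D}^{\operatorname{b}}(\operatorname{coh}#1)}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\uHom}{\underline{\operatorname{Hom}}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fZ}{\mathfrak{Z}}
\numberwithin{equation}{section}

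\title[VGIT and noncommutative resolutions]{Variation of Geometric Invariant Theory quotients and noncommutative crepant resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\renewcommand{\labelenumi}{\emph{\alph{enumi})}}

\begin{abstract}
Ballard, Favero and Katzarkov compared the derived categories of two GIT quotients separated by a wall with stabilizer $\Gm$. We extend their semi-orthogonal decomposition to a class of walls whose stabilizers are reductive groups of any rank. The normal representation need not be quasi-symmetric. Strictly semi-stable points may persist on both sides, in which case we compare noncommutative crepant resolutions of the two quotients. Our main hypothesis is that normal weights of opposite signs have very different sizes. As an application, we describe the derived categories of an infinite family of orbifold flips obtained from cones over Grassmannians.
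\end{abstract}

\maketitle

\section{Introduction}

A change of linearization in Geometric Invariant Theory (GIT) modifies the quotient birationally. One expects the derived category to grow or shrink according to the sign of the canonical class on the wall. Ballard, Favero and Katzarkov \cite[Theorem 1]{BFK} proved this when the stabilizers on the wall are isomorphic to $\Gm$. They also showed that the difference consists of copies of the derived category of the fixed locus, counted by a weight $\mu$ of the canonical bundle. This paper obtains the same conclusion for a class of walls with stabilizers of any rank.

We work over an algebraically closed field $k$ of characteristic zero. Let a reductive group $G$ act on a smooth projective variety $X$. Let $\mathcal L_-$ and $\mathcal L_+$ be ample $G$-line bundles such that, along the segment joining them, the semi-stable locus changes only at the midpoint. Write
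\[
 \fX_- \subseteq \fX \supseteq \fX_+
\]
for the quotient stacks of the three semi-stable loci, and $\pi:\fX\to Y$ for the good quotient. We replace the conditions of \cite{BFK} on the wall by the following.
\begin{itemize}
 \item There are a one-parameter subgroup $\lambda$, with centralizer $C(\lambda)$, and a $C(\lambda)$-invariant union $Z$ of components of the semi-stable $\lambda$-fixed locus, such that $\fZ=[Z/C(\lambda)]$ is a connected closed substack of $\fX$.
 \item The stacks $\fX_-$, $\fX$ and $\fX_+$ coincide over $Y\setminus\pi(\fZ)$, and $\lambda$ has positive weight on the fibers of $\mathcal L_-\otimes\mathcal L_+^{-1}$ along $Z$.
\end{itemize}
Let $\mu$ be the weight of $\lambda$ on the fibers of $\omega_X$ along $Z$. The stabilizer of a closed point of $\fZ$ can now be any reductive group with $\lambda$ in its center. It acts on the fiber of $\mathcal L_-\otimes\mathcal L_+^{-1}$ with some kernel $H$, and it acts on the normal space $V$ to the orbit.

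If $H$ is infinite, then $\fX_\pm$ may have infinite stabilizers. We therefore fix a \emph{crepant subcategory} $\cC\subseteq\Db{\fX}$. Locally, this is the choice of a noncommutative crepant resolution of $\op{Spec}k[V]^H$ by modules of covariants; see Definitions \ref{def:crepant} and \ref{def:global}. Restricting $\cC$ gives categories
\[
 \cC_\pm\subseteq\Db{\fX_\pm}, \qquad \cZ_j\subseteq\Db{\fZ}_j,
\]
where the subscript $j$ indicates complexes of $\lambda$-weight $j$.

Finally, list the nonzero $\lambda$-weights of $V$ in order of absolute value. Roughly, we call the weights \emph{separated} if each change of sign in this list comes with a sufficiently large jump. Summands of $V$ on which $H$ acts trivially are exempt, and there is no condition at all when $H$ is finite. The precise meaning is given in Definition \ref{def:separated}.

\begin{introtheorem}\label{thm:main}
Assume that the weights are separated at the closed points of $\fZ$. Fix $d\in\Z$.
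\begin{enumerate}
 \item If $\mu>0$, there are fully-faithful functors $\Phi^+_d:\cC_-\to\cC_+$ and $\Upsilon^+_j:\cZ_j\to\cC_+$ giving a semi-orthogonal decomposition
 \[
  \cC_+=\langle \Phi^+_d,\Upsilon^+_{d+\mu-1},\ldots,\Upsilon^+_d\rangle .
 \]
 \item If $\mu=0$, there is an equivalence $\Phi_d^+:\cC_-\to\cC_+$.
 \item If $\mu<0$, there are fully-faithful functors $\Phi^-_d:\cC_+\to\cC_-$ and $\Upsilon^-_j:\cZ_j\to\cC_-$ giving a semi-orthogonal decomposition
 \[
  \cC_-=\langle \Upsilon^-_{d+\mu},\ldots,\Upsilon^-_{d-1},\Phi^-_d\rangle .
 \]
\end{enumerate}
\end{introtheorem}

When the stabilizers along $\fZ$ are one-dimensional, all of $\Db{\fX}$ is a crepant subcategory and the weights are always separated. We then recover \cite[Theorem 1]{BFK}, with the components in a) written in the dual order.

Theorem \ref{thm:main} also has consequences for ordinary derived categories. Let $0<n<N$ be coprime and let $C$ be the affine cone over $\op{Gr}(n,N)$. Choose nonzero integers with $|b_1|\le\cdots\le|b_N|$, and give the Pl\"ucker coordinate $p_I$ the degree $\sum_{i\in I}b_i$. Let $C^+$, respectively $C^-$, be the locus where some $p_I$ of positive, respectively negative, degree is nonzero. The smooth Deligne-Mumford stacks $[C^\pm/\Gm]$ lie on the two sides of a wall with stabilizer $\op{SL}_n\times\Gm$.

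\begin{introtheorem}\label{thm:grass}
Assume that, whenever $b_ib_{i+1}<0$, the number $|b_{i+1}|$ exceeds a certain constant depending only on $n,N,b_1,\ldots,b_i$. If $\sum b_i\ge 0$, then there is a semi-orthogonal decomposition
\[
 \Db{[C^+/\Gm]}=\langle \Db{[C^-/\Gm]},E_1,\ldots,E_r\rangle,\qquad r=\binom{N-1}{n-1}\sum_i b_i,
\]
in which the $E_i$ are exceptional objects.
\end{introtheorem}

If there is only one change of sign and the quotients are Deligne-Mumford, a separate and simpler argument gives the embedding without any crepant resolution.

\begin{introtheorem}\label{thm:two}
Let $V_1$ and $V_2\ne0$ be representations of an arbitrary reductive group $H$. Let $\Gm$ act on $V=V_1\oplus V_2$, commuting with $H$, so that the coordinates of $V_1$ have fixed nonpositive degrees and those of $V_2$ have degree $b$. Let $V^\pm$ be the loci where some $H$-invariant of positive, respectively negative, degree is nonzero. If $b\gg0$ and $H$ has finite stabilizers on $V^+\cup V^-$, then there is a fully-faithful functor
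\[
 \Db{[V^-/(H\times\Gm)]}\to\Db{[V^+/(H\times\Gm)]}.
\]
\end{introtheorem}

The statement one would most like has no hypothesis on the weights. In particular, it would cover every flip or flop between Deligne-Mumford GIT quotients of a smooth variety. We do not prove this. Our constants come from finite generation, and we do not estimate them.

Let us place these results among earlier work. Independently of \cite{BFK}, Halpern-Leistner \cite{HL} treated balanced wall crossings. Both papers allow a fixed locus with large stabilizers, but they then remove only the strata attracted to it and repelled from it. For infinite $H$, the resulting open sets are usually larger than the semi-stable loci. Quasi-symmetric representations were treated by Halpern-Leistner and Sam \cite{HLS}, using the noncommutative resolutions of \v{S}penko and Van den Bergh \cite{SVdB}; see \cite{HL2,BPT} for versions on general stacks. Koseki and Toda \cite{KT} studied flips obtained from symmetric representations by adding a summand. In this paper the stabilizer need not act quasi-symmetrically on $V$, and in Theorem \ref{thm:grass} even $H$ does not when $n\ge3$.

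Particular non-Abelian walls without this symmetry appear in the work of Addington, Donovan and Segal \cite{ADS}, of Doyle \cite{Doy}, and of Donovan, Hara, Kapustka and Rampazzo \cite{DHKR}. Halpern-Leistner and Kemboi \cite{HLK} constructed exceptional collections on linear quotients by groups of rank two.

The idea of comparing two truncations by Gorenstein duality is due to Orlov \cite{Orl09}. Yeung \cite{Yeu} developed it for commutative $\Z$-graded rings. He showed that a duality of local cohomology gives a fully-faithful functor provided that truncation preserves perfect complexes, and he noted that truncation also makes sense in the noncommutative case. Sections \ref{sec:ff} and \ref{sec:es} adapt his argument. The essential new step is Proposition \ref{prop:induction}, which establishes the required perfectness and identifies the wall contributions.

Section \ref{sec:background} recalls local duality and noncommutative resolutions. Section \ref{sec:main} proves the main result for a representation, and Section \ref{sec:global} deduces Theorem \ref{thm:main}. Theorems \ref{thm:grass} and \ref{thm:two} are proved in Section \ref{sec:applications}.

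\section{Background}\label{sec:background}

In a semi-orthogonal decomposition $\langle\mathcal T_1,\mathcal T_2\rangle$, there are no nonzero morphisms from $\mathcal T_2$ to $\mathcal T_1$. The subcategory \emph{generated} by a set of objects is the smallest thick subcategory containing it.

\subsection{Graded rings and local cohomology}

Let $R$ be a finitely generated $\Z$-graded $k$-algebra. Write $\Gamma_+$ and $\Gamma_-$ for derived local cohomology along the ideals generated by $R_{>0}$ and $R_{<0}$. Choose a surjection $A\to R$ from a graded polynomial ring, and set $\mathbb D M=\RHom_A(M,\omega_A)$. The generator of $\omega_A$ has degree equal to the sum of the degrees of the variables. Up to a homological shift, $\mathbb D$ is graded Grothendieck duality on $R$.

\begin{lemma}\label{lem:duality}
Let $M$ be a bounded complex of finitely generated graded $R$-modules.
\begin{enumerate}
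 \item The total cohomology of $(\Gamma_\pm M)_j$ is finitely generated over $R_0$, and it vanishes for $\pm j\gg0$.
 \item We have $(\Gamma_+M)_0=0$ if and only if $(\Gamma_-\mathbb DM)_0=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $A=B[x_1,\ldots,x_p,y_1,\ldots,y_q]$, where $B$ is generated by the variables of degree zero and $\deg x_i>0>\deg y_i$. Then $\Gamma_+$ and $\Gamma_-$ are local cohomology along $(x)$ and $(y)$, and $M$ is perfect over $A$. The complex
\[
 \Gamma_+A=B[y]\otimes (x_1\cdots x_p)^{-1}k[x_1^{-1},\ldots,x_p^{-1}]\,[-p]
\]
has finite rank over $B$ in each degree and vanishes in positive degrees. Together with the analogous formula for $\Gamma_-A$, this proves a).

Evaluation followed by the residue gives a natural pairing
\[
 (\Gamma_+M)_0\otimes_B^{\mathbf L}(\Gamma_-\mathbb DM)_0\to(\Gamma_+\Gamma_-\omega_A)_0\to\omega_B[-p-q].
\]
For a twist of $A$, the monomial bases of the two factors are dual to each other. The pairing is therefore perfect for every perfect complex, which proves b).
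\end{proof}

\subsection{Crepant collections}\label{sec:crepant}

Until the end of Section \ref{sec:main}, $G$ is a reductive group, $\lambda$ is a central one-parameter subgroup, and $V$ is a representation. The \emph{degree} of a vector in a $G$-module is its $\lambda$-weight, so each irreducible representation has a degree. Fix a character $\chi$ of degree $e>0$ and put $H=\ker\chi$. Let $\omega$ be the character $\det V^\vee\otimes\det\mathfrak g$, and let $\mu$ be its degree.

Put $S=k[V]$ and $R=S^H$. The ring $R$ is graded, with $R_0=S^G$. Let $V^+$ and $V^-$ be the complements of the zero loci of $R_{>0}$ and $R_{<0}$. For $F,F'\in\Db{[V/G]}$, set
\[
 \uHom(F,F')=\RHom_S(F,F')^H .
\]
This is a bounded complex of finitely generated graded $R$-modules. Its part of degree $em$ is the complex of equivariant morphisms $\RHom(F\otimes\chi^m,F')$.

Let $\Sigma$ be a nonempty set of irreducible representations, with finitely many in each degree, which is stable under tensoring by $\chi^{\pm1}$. Let $\cA$ be the category with objects $P_U=U\otimes S$, for $U\in\Sigma$, and with equivariant module maps as morphisms. Let $\cC$ be the subcategory of $\Db{[V/G]}$ generated by the $P_U$. Since the $P_U$ are projective, $\cC$ is the category of perfect right $\cA$-modules. Modules over $\cA$ are the same as $e\Z$-graded modules over the finite $R$-algebra
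\[
 \Lambda=\bigoplus_{0\le\deg U,\,\deg U'<e}\uHom(P_U,P_{U'}).
\]
In particular, finitely generated $\cA$-modules are Noetherian.

\begin{definition}\label{def:crepant}
The set $\Sigma$ is a \textbf{crepant collection} if $\Sigma\otimes\omega=\Sigma$ and the following conditions hold.
\begin{itemize}
 \item[(C1)] The categories of left and right $\cA$-modules have finite global dimension.
 \item[(C2)] For $P,Q\in\cA$, the complex $\mathbb D\uHom(P,Q)$ is a fixed shift of a module, and that module is naturally isomorphic to $\uHom(Q,P\otimes\omega)$.
\end{itemize}
\end{definition}

By naturality, (C2) extends to complexes: up to a shift,
\begin{equation}\label{eq:serre}
 \mathbb D\uHom(F,F')\cong\uHom(F',F\otimes\omega)\qquad\text{for }F,F'\in\cC .
\end{equation}

We use three sources of crepant collections. Call an $H$-representation \emph{generic} if the points with closed orbit and trivial stabilizer have a complement of codimension at least two.

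\begin{proposition}\label{prop:examples}
\leavevmode
\begin{enumerate}
 \item If $H$ is finite, the set of all irreducible representations is crepant.
 \item Let $H$ be connected and let $V|_H$ be generic, with weights $\beta_i$. Assume that $V|_H$ is quasi-symmetric, meaning that the weights on each line sum to zero. Let $\rho$ be half the sum of the positive roots. Let $\delta$ be a Weyl-invariant real weight such that the polytope $\delta-\rho+\sum_i[-\frac12,0]\beta_i$ contains a dominant weight and has no weight on its boundary. Then the irreducible $G$-representations whose highest weight for $H$ lies in this polytope form a crepant collection.
 \item Let $G=\op{SL}_n\times\Gm$ and $V|_H=(k^n)^{\oplus N}$, where $n<N$ are coprime. There is a crepant collection with $\frac1N\binom Nn$ members in each degree.
\end{enumerate}
\end{proposition}

\begin{proof}
In a), modules over $\cA$ are equivariant $S$-modules, and (C2) is duality for the finite map $R\to S$.

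In the other two cases, $\Lambda$ has finite global dimension and is maximal Cohen-Macaulay over $R$. For b) this is a theorem of \v{S}penko and Van den Bergh \cite[Section 1.6]{SVdB}. For c) it is a theorem of Doyle \cite{Doy}, with the representations indexed by the upper triangular Young diagrams of Fonarev \cite{Fon}. Since $V|_H$ is generic, the graded canonical module of $R$ is $\omega_R=(S\otimes\omega)^H$. The trace pairing
\[
 \uHom(P,Q)\otimes\uHom(Q,P\otimes\omega)\to\omega_R
\]
is perfect in codimension one. Both modules are reflexive, so it is perfect, and (C2) follows.
\end{proof}

\begin{remark}\label{rem:basechange}
We will also replace $S$ by $S\otimes_{R_0}R_0'$ for an \'etale $R_0$-algebra $R_0'$, keeping the notation above. We call this an \emph{\'etale base change}. It preserves (C2). It also preserves (C1), because a module $M$ over $\cA\otimes_{R_0}R'_0$ is a summand of $M\otimes_{R_0}R'_0$.
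\end{remark}

\section{Main result}\label{sec:main}

\subsection{Preliminaries}

Let $\cC_\pm\subseteq\Db{[V^\pm/G]}$ be generated by the restrictions of the $P_U$. Let $\cZ_j\subseteq\Db{[V^\lambda/G]}$ be generated by the restrictions of the $P_U$ with $\deg U=j$. Derived restriction to $V^\lambda$, followed by projection to degree $j$, is a functor
\[
 \op{gr}_j:\cC\to\cZ_j.
\]
Let $\cA_{\ge j}\subseteq\cA$ be the full subcategory on the $P_U$ with $\deg U\ge j$, and let $\cC_{\ge j}\subseteq\cC$ be generated by it. Every object of $\cC$ lies in some $\cC_{\ge j}$. We write $\cC_{>j}$ for $\cC_{\geq j+1}$.

\begin{definition}
We say that $V$ is \textbf{regular} for $\Sigma$ if, for every $j$, the subcategory $\cC_{\ge j}$ is admissible in $\cC$ and $\op{gr}_j$ induces an equivalence $\cC_{\ge j}/\cC_{>j}\to\cZ_j$.
\end{definition}

If $V$ is regular, there are semi-orthogonal decompositions
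\begin{equation}\label{eq:layers}
 \cC_{\ge j}=\langle\Delta_j,\cC_{>j}\rangle=\langle\cC_{>j},\nabla_j\rangle,
\end{equation}
and $\op{gr}_j$ identifies both $\Delta_j$ and $\nabla_j$ with $\cZ_j$. It follows that
\begin{equation}\label{eq:weights}
 \cC_{\ge d}=\{F\in\cC\mid \op{gr}_jF=0\text{ for all }j<d\}.
\end{equation}
Regularity survives \'etale base change. Indeed, the decomposition triangles of the generators pull back, and morphism complexes commute with flat base change.

\begin{lemma}\label{lem:torsion}
Let $F\in\cC$. If $\RHom(P_U,F)=0$ for $\deg U\gg0$, then $F|_{V^+}=0$. If $\RHom(F,P_U)=0$ for $\deg U\gg0$, then $F|_{V^-}=0$.
\end{lemma}

\begin{proof}
In the first case $\RHom(F\otimes\chi^m,F)=0$ for $m\gg0$. Hence a power of each homogeneous $f\in R_{>0}$ annihilates the identity of $F$, and $F$ vanishes where $f$ is invertible. In the second case the same holds for $m\ll0$ and $f\in R_{<0}$.
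\end{proof}

\begin{lemma}\label{lem:corner}
Assume \textup{(C1)}.
\begin{enumerate}
 \item If $\cC_{\ge d}$ is right, respectively left, admissible in $\cC$, then every finitely generated right, respectively left, $\cA_{\ge d}$-module is perfect.
 \item If $S=k[V]$, then $\cC_{\ge d}$ is right admissible if and only if it is left admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be a finitely generated $\cA$-module. Each submodule of its restriction to $\cA_{\ge d}$ is the restriction of the $\cA$-submodule that it generates. So the restriction of $M$ is Noetherian. Note also that $\cC_{\ge d}$ is right admissible exactly when all the modules $\op{Hom}(-,P_U)$ restrict to perfect $\cA_{\ge d}$-modules. Left admissibility has the same description in terms of $\op{Hom}(P_U,-)$.

For a), a finitely generated $\cA_{\ge d}$-module is finitely presented, so it is the restriction of a finitely generated $\cA$-module. That module is perfect by (C1), and restriction preserves perfect modules by hypothesis.

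For b), assume right admissibility; the converse is symmetric. Grade the morphisms of $\cA$ by their degree as polynomials on $V$. This grading is nonnegative and its zeroth part is semisimple. Let $k_U$ be the corresponding simple right module at $P_U$.

We claim that the projective dimensions of the $k_U$ over $\cA_{\ge d}$ are bounded. Choose a finite resolution over $\cA$ for one $k_U$ in each of the finitely many $\chi$-orbits, and twist to resolve the others. For $\deg U\gg d$, these resolutions involve only objects of $\cA_{\ge d}$. The remaining $k_U$ are finite in number and perfect by a). This proves the claim.

The restriction $M$ of $\op{Hom}(P_{U'},-)$ is Noetherian and graded by polynomial degree. It therefore has a minimal resolution by finitely generated projectives. The multiplicities in the $i$-th term are the dimensions of the groups $\op{Tor}_i(k_U,M)$. These vanish for large $i$ by the claim, so $M$ is perfect.
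\end{proof}

\subsection{Fully-faithfulness}\label{sec:ff}

Through Section \ref{sec:wall}, assume that $\Sigma$ is crepant and $V$ is regular. An \'etale base change is allowed. For $F,F'\in\cC$, put
\[
 K_\pm(F,F')=(\Gamma_\pm\uHom(F,F'))_0=\RHom(F,\Gamma_\pm F').
\]
There are exact triangles
\begin{equation}\label{eq:triangle}
 K_\pm(F,F')\to\RHom(F,F')\to\RHom(F|_{V^\pm},F'|_{V^\pm}).
\end{equation}
By Lemma \ref{lem:duality} and \eqref{eq:serre}, $K_+(P,F)$ vanishes if and only if $K_-(F,P\otimes\omega)$ does. Tensoring by $\omega$ takes $\cC_{\ge d}$ onto $\cC_{\ge d+\mu}$. For fixed $d$, we thus have two descriptions of one thick subcategory:
\begin{equation}\label{eq:U}
\begin{split}
 \cU&=\{F\in\cC\mid K_+(P,F)=0\text{ for all }P\in\cC_{\ge d}\}\\
 &=\{F\in\cC\mid K_-(F,P)=0\text{ for all }P\in\cC_{\ge d+\mu}\}.
\end{split}
\end{equation}
Our \textbf{windows} are
\[
 \cW^+=\cC_{\ge d}\cap\cU,\qquad \cW^-=\cC_{\ge d+\mu}\cap\cU .
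\]

\begin{lemma}\label{lem:ff}
The restriction functors $\cW^\pm\to\cC_\pm$ are fully-faithful.
\end{lemma}

\begin{proof}
By \eqref{eq:U}, $K_+$ vanishes on pairs of objects of $\cW^+$, and $K_-$ vanishes on pairs of objects of $\cW^-$. Apply \eqref{eq:triangle}.
\end{proof}

\subsection{Essential surjectivity}\label{sec:es}

\begin{proposition}\label{prop:es}
The restriction functors $\cW^\pm\to\cC_\pm$ are equivalences.
\end{proposition}

\begin{proof}
The windows are idempotent complete, so their images are thick by Lemma \ref{lem:ff}. It suffices to move a given $F\in\cC$ into $\cW^\pm$ without changing it on $V^\pm$.

We begin with $\cW^+$. By Lemma \ref{lem:torsion}, the right orthogonal of $\cC_{\ge d}$ vanishes on $V^+$. Applying the right adjoint of the inclusion, we may assume that $F\in\cC_{\ge d}$. Consider $\RHom(-,\Gamma_+F)$ as a complex of right $\cA_{\ge d}$-modules. By Lemma \ref{lem:duality}, it vanishes at all but finitely many objects, and its total cohomology is finitely generated over $R_0$. It is therefore perfect by Lemma \ref{lem:corner}.

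Consequently, there are $N\in\cC_{\ge d}$ and a morphism $N\to\Gamma_+F$ which induces an isomorphism on $\RHom(P,-)$ for all $P\in\cC_{\ge d}$. Lemma \ref{lem:torsion} gives $N|_{V^+}=0$, that is, $\Gamma_+N=N$. Let $F'$ be the cone of the composite $N\to F$. Then $\Gamma_+F'$ is the cone of $N\to\Gamma_+F$, so $K_+(P,F')=0$ for all $P\in\cC_{\ge d}$. Thus $F'$ lies in $\cW^+$ and agrees with $F$ on $V^+$.

For $\cW^-$ we argue dually. The left orthogonal of $\cC_{\ge d+\mu}$ vanishes on $V^-$, so we may assume that $F\in\cC_{\ge d+\mu}$. The complex of left $\cA_{\ge d+\mu}$-modules
\[
 P\mapsto K_-(F,P)=\RHom(P^\vee,\Gamma_-F^\vee)
\]
is perfect by Lemmas \ref{lem:duality} and \ref{lem:corner}. This gives $N\in\cC_{\ge d+\mu}$ and a morphism $N^\vee\to\Gamma_-F^\vee$ which induces isomorphisms on all $\RHom(P^\vee,-)$. Again $N|_{V^-}=0$, and the fiber of the dual morphism $F\to N$ lies in $\cW^-$.
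\end{proof}

\subsection{Wall contributions}\label{sec:wall}

\begin{proposition}\label{prop:wall}
There are semi-orthogonal decompositions
\begin{align*}
 \cW^+&=\langle\cW^-,\nabla_{d+\mu-1},\ldots,\nabla_d\rangle&&\text{if }\mu\ge0,\\
 \cW^-&=\langle\Delta_{d+\mu},\ldots,\Delta_{d-1},\cW^+\rangle&&\text{if }\mu\le0 .
\end{align*}
\end{proposition}

\begin{proof}
Let $\mu\ge0$. Iterating \eqref{eq:layers} gives
\[
 \cC_{\ge d}=\langle\cC_{\ge d+\mu},\nabla_{d+\mu-1},\ldots,\nabla_d\rangle.
\]
An object $F\in\nabla_j$ vanishes on $V^-$ by Lemma \ref{lem:torsion}, so $K_-(F,P)=\RHom(F,P)$. This is zero for $P\in\cC_{\ge d+\mu}$ and $j<d+\mu$. Hence all the $\nabla_j$ above lie in $\cU$, and intersecting the decomposition with $\cU$ proves the claim.

If $\mu\le0$, use the other decomposition in \eqref{eq:layers}. Objects of $\Delta_j$ vanish on $V^+$, so the first description in \eqref{eq:U} gives $\Delta_j\subseteq\cU$ for $j<d$.
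\end{proof}

\subsection{Separated weights}\label{sec:separated}

It remains to prove regularity. In this section $S=k[V]$. We keep $\Sigma$ fixed and build $V$ one summand at a time. The partial sums need not satisfy (C2), but they do satisfy (C1).

\begin{lemma}\label{lem:summand}
If \textup{(C1)} holds for $V'\oplus W$, then it holds for $V'$.
\end{lemma}

\begin{proof}
Grade $\cA(V'\oplus W)$ by polynomial degree along $W$. Its zeroth part is $\cA(V')$. An $\cA(V')$-module, placed in degree zero, has a resolution by nonnegatively graded projective $\cA(V'\oplus W)$-modules of length at most the global dimension. The zeroth part of this resolution is a projective resolution over $\cA(V')$.
\end{proof}

The next proof shows that a summand of very negative degree preserves right admissibility, while one of very positive degree preserves left admissibility. Lemma \ref{lem:corner} restores the other side after each step, and this is what allows the signs to alternate.

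\begin{proposition}\label{prop:induction}
Assume that $V=V'\oplus W$ satisfies \textup{(C1)} and that $V'$ is regular. There is a constant $c=c(\Sigma,V',W|_H)\geq 1$ with the following property: if the degrees of $W^\vee$ are all at least $c$, or all at most $-c$, then $V$ is regular. One may take $c=1$ if $\lambda$ acts trivially on $V'$, if $H$ acts trivially on $W$, or if $\Sigma$ contains every irreducible representation.
\end{proposition}

\begin{proof}
Let $p:V\to V'$ be the projection. Suppose first that the degrees of $W^\vee$ are at most $-c$.

Take $U\in\Sigma$ of degree $j$. On $V'$, let $P_U\to\Delta(U)$ be the projection to $\Delta_j$; its cone lies in $\cC_{>j}(V')$. For any $U''\in\Sigma$ we have
\begin{equation}\label{eq:sym}
 \RHom_V(P_{U''},p^*\Delta(U))=\bigoplus_{m\ge0}\RHom_{V'}(P_{U''},\Delta(U)\otimes\op{Sym}^mW^\vee).
\end{equation}
We claim that, for $c$ large, the terms with $m\ge1$ vanish whenever $\deg U''\ge j$.

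Write $U''=U'\otimes\chi^l$ with $j\le\deg U'<j+e$ and $l\ge0$. Up to a simultaneous twist by $\chi$, there are finitely many pairs $(U,U')$, so we may fix one. Consider
\[
 M=\bigoplus_{m\ge0}\op{Ext}^*_{k[V']}(P_{U'},\Delta(U)\otimes\op{Sym}^mW^\vee)^H.
\]
This is a finitely generated module over $k[V'\oplus W]^H$. Let $\Gm$ act through $\lambda$ on everything except $W$, and trivially on $W$. This action commutes with $H$. Denoting its weight by $t$, we obtain bigradings by $(m,t)$ on the ring and on $M$. They depend on $W$ only through $W|_H$.

Choose finitely many bihomogeneous generators of the ring. Those with $m=0$ and $t>0$ are invariants of positive degree on $V'$. They act nilpotently on $M$, because $\Delta(U)$ vanishes on $V'^+$ by Lemma \ref{lem:torsion}. So $M$ is finitely generated over the subring generated by the others. Those generators all satisfy $t\le am$ for some $a\ge0$. Hence there is $a'\ge0$ such that
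\begin{equation}\label{eq:bound}
 t\le am+a'\qquad\text{on }M.
\end{equation}
On the other hand, the $m$-th term of \eqref{eq:sym} is the part of true degree $el$ in the $m$-th summand of $M$. The factor $\op{Sym}^mW^\vee$ contributes at most $-cm$ to the true degree, so $t\ge el+cm\ge cm$ there. If $c>a+a'$ and $m\ge1$, this is incompatible with \eqref{eq:bound}. The claim follows.

In the three special cases, the claim holds with $c=1$. If $\lambda$ acts trivially on $V'$, then $\Delta(U)=P_U$ and $t\le0$ on $M$. In the other two cases, $P_{U''}\otimes\op{Sym}^mW$ lies in $\cC_{>j}(V')$ for $m\ge1$, and $\Delta(U)$ is right orthogonal to that category.

The claim shows that $p^*\Delta(U)$ is right orthogonal to $\cC_{>j}(V)$. The cone of $P_U\to p^*\Delta(U)$ lies in $\cC_{>j}(V)$. Thus $\cC_{>j}(V)$ is right admissible in $\cC_{\ge j}(V)$ for every $j$, and hence in $\cC(V)$. By Lemma \ref{lem:corner}, it is also left admissible.

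For $\deg U''=j$, the left side of \eqref{eq:sym} computes morphisms from $P_{U''}$ to $P_U$ in $\cC_{\ge j}(V)/\cC_{>j}(V)$. The term with $m=0$ computes the same morphisms for $V'$. So $p^*$ is an equivalence between the two quotients. It commutes with $\op{gr}_j$, since $V^\lambda=V'^\lambda$. Therefore $V$ is regular.

Now suppose that the degrees of $W^\vee$ are at least $c$. Use the projection $\nabla(U)\to P_U$ from $\nabla_j$, and replace $M$ by
\[
 \bigoplus_{m\ge0}\op{Ext}^*_{k[V']}(\nabla(U),P_{U'}\otimes\op{Sym}^mW^\vee)^H .
\]
Since $\nabla(U)$ vanishes on $V'^-$, we get a bound $t\ge-am-a'$. The $m$-th summand of $\RHom_V(p^*\nabla(U),P_{U''})$ has $t\le-el-cm$, so it vanishes for $m\geq1$ and $c>a+a'$. The special cases are checked as before. This gives left admissibility and the equivalence of quotients, and Lemma \ref{lem:corner} gives right admissibility.
\end{proof}

\begin{definition}\label{def:separated}
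The weights of $V$ are \textbf{separated} if there is a decomposition $V=V^\lambda\oplus W_1\oplus\cdots\oplus W_s$ such that, for each $i$, the degrees of $W_i^\vee$ have a common sign and have absolute value at least
\[
 c(\Sigma,\,V^\lambda\oplus W_1\oplus\cdots\oplus W_{i-1},\,W_i|_H).
\]
These constants are defined inductively by Proposition \ref{prop:induction}, with $c=1$ in its three special cases.
\end{definition}

In particular, there is no condition on $W_1$ beyond the common sign. If $H$ acts trivially on the positive part of $V$, or on the negative part, then the weights are always separated.

\begin{theorem}\label{thm:local}
If $\Sigma$ is crepant and the weights of $V$ are separated, then $V$ is regular. The conclusions of Theorem \ref{thm:main} then hold for $\cC_\pm$ and $\cZ_j$, also after any \'etale base change.
\end{theorem}

\begin{proof}
For $V^\lambda$, the category $\cC$ is the orthogonal sum of the $\cZ_j$, so $V^\lambda$ is regular. Lemma \ref{lem:summand} and Proposition \ref{prop:induction} give regularity of $V$ by induction. Now combine Propositions \ref{prop:es} and \ref{prop:wall}. The functors $\Phi_d^\pm$ come from the inclusions of windows. The functors $\Upsilon_j^+$ and $\Upsilon_j^-$ are the restrictions of $\nabla_j\cong\cZ_j$ to $V^+$ and of $\Delta_j\cong\cZ_j$ to $V^-$.
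\end{proof}

\section{Varying the GIT quotient}\label{sec:global}

\subsection{Background}

We return to the notation of the introduction. Let $z$ be a closed point of $\fZ$, with stabilizer $G_z$ and normal representation $V$. Since $\fZ$ is a substack, $G_z$ lies in $C(\lambda)$, so $\lambda$ is central in $G_z$. Let $\chi$ be the character of $G_z$ on the fiber of $\mathcal L_-\otimes\mathcal L_+^{-1}$.

Luna's slice theorem \cite{Lun} provides an affine \'etale neighborhood $Y'$ of $\pi(z)$ such that $\fX\times_YY'$ is an \'etale base change of $[V/G_z]$. After shrinking $Y'$, the line bundle $\mathcal L_-\otimes\mathcal L_+^{-1}$ is given by $\chi$, and $\fX_\pm$ corresponds to $[V^\pm/G_z]$. We may also assume that $\fZ$ corresponds to $[V^\lambda/G_z]$, since both are the component through $(z,\lambda)$ of the stack of maps from $B\Gm$. We call such a $Y'$ a \emph{chart}.

\begin{definition}\label{def:global}
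A \textbf{crepant subcategory} is a subsheaf $\cC$ of thick subcategories of the sheaf $Y'\mapsto\Db{(\fX\times_YY')}$ on the \'etale site of $Y$, with the following property. Each closed point of $\fZ$ has a chart and a crepant collection such that, on affine schemes \'etale over the chart, $\cC$ is the category of Section \ref{sec:crepant}.

The category $\cC_\pm$ consists of the objects of $\Db{\fX_\pm}$ which, locally on $Y$, lie in the subcategory generated by restrictions of objects of $\cC$. The category $\cZ_j$ is defined in the same way from the functor $\op{gr}_j$.
\end{definition}

The hypothesis of Theorem \ref{thm:main} means that the weights are separated for these crepant collections.

\subsection{Comparing derived categories}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The subcategories used in Section \ref{sec:main} have descriptions that do not involve a chart. Define the subsheaf $\cC_{\ge j}$ by \eqref{eq:weights}, using restriction to $\fZ$. Define $K_+$ by the triangle \eqref{eq:triangle}, using restriction to $\fX_+$. Define $\cU$ by the first condition in \eqref{eq:U}, imposed over every affine scheme \'etale over the base. Define $\Delta_j$ and $\nabla_j$ as the right and left orthogonals of $\cC_{>j}$ in $\cC_{\ge j}$, in the same local sense. Finally, define $\cW^\pm$ as before.

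Over a chart, these agree with the categories of Section \ref{sec:main}, because the conditions can be tested on the $P_U$ and commute with flat base change. Over $Y\setminus\pi(\fZ)$, we have $\cW^\pm=\cC=\cC_\pm$, while $\Delta_j$, $\nabla_j$ and $\cZ_j$ vanish. By Theorem \ref{thm:local}, the functors
\[
 \cW^\pm\to\cC_\pm,\qquad\Delta_j\to\cZ_j,\qquad\nabla_j\to\cZ_j
\]
are therefore equivalences locally on $Y$, and the decompositions of Proposition \ref{prop:wall} hold locally on $Y$.

All of these are sheaves of stable $\infty$-categories, by \'etale descent for perfect complexes. So the functors are equivalences on global sections. Semi-orthogonality also passes to global sections. The local decomposition triangles of an object are unique up to a contractible choice, and hence they glue. This proves the theorem.
\end{proof}

\section{Flips with non-Abelian stabilizers}\label{sec:applications}

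\subsection{Cones over Grassmannians}

\begin{lemma}\label{lem:free}
In the setting of Section \ref{sec:crepant}, if $H$ acts freely on $V^\pm$, then $\cC_\pm=\Db{[V^\pm/G]}$.
\end{lemma}

\begin{proof}
The quotient $V^\pm/H$ is a smooth open subset of $\op{Spec}R$, and $P_U$ descends to a vector bundle $E$ of positive rank on it. Suppose that an equivariant quasi-coherent complex $F$ is right orthogonal to all $P_U\otimes\chi^m$. Then $E^\vee\otimes F$ has no cohomology on this quasi-affine variety, so $F=0$. The objects $P_U\otimes\chi^m$ are thus compact generators, and they generate all perfect complexes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:grass}]
Let $G=\op{SL}_n\times\Gm$ act on $V=(k^n)^{\oplus N}$, with the coordinates of the $i$-th summand in degree $b_i$. Then $\op{Spec}R=C$ and $\mu=n\sum b_i$. Take the crepant collection of Proposition \ref{prop:examples} c). Grouping consecutive summands of the same sign shows that the weights are separated.

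The group $\op{SL}_n$ acts freely on $V^\pm$ with quotient $C^\pm$, so $\cC_\pm=\Db{[C^\pm/\Gm]}$ by Lemma \ref{lem:free}. Since $V^\lambda=0$, each $\cZ_j$ is generated by $\frac1N\binom Nn$ orthogonal exceptional objects. Theorem \ref{thm:local} gives the decomposition, with
\[
 r=\frac{\mu}{N}\binom Nn=\binom{N-1}{n-1}\sum_ib_i. \qedhere
\]
\end{proof}

Here is a family in which no largeness hypothesis is needed and every sign of $\mu$ occurs.

\begin{corollary}
Let $W$ be an $H$-representation as in Proposition \ref{prop:examples} b) or c), and let $\Sigma$ be the resulting collection for $G=H\times\Gm$, with $\ell$ members in each degree. Give the coordinates of $W$ any positive degrees compatible with $H$. Let $V=W\oplus k^s$, where $H$ acts trivially on $k^s$ and the new coordinates have any nonzero degrees. Then $\cC_+\cong\cC_-$ if $\mu=0$. If $\pm\mu>0$, then $\cC_\pm$ has a semi-orthogonal decomposition into $\cC_\mp$ and $|\mu|\ell$ exceptional objects.
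\end{corollary}

\begin{proof}
Adding $k^s$ replaces $\Lambda$ by a polynomial ring over it, so $\Sigma$ remains crepant. The weights are separated, with every constant equal to $1$. Apply Theorem \ref{thm:local}, noting that $V^\lambda=0$.
\end{proof}

\subsection{A single change of sign}

The last proof uses a master space in the manner of Thaddeus \cite{Tha}. We need the following case of Halpern-Leistner's theorem on balanced wall crossings \cite[Section 4]{HL}. Suppose that all stabilizers on a wall have dimension at most one, and that $\mu>0$ at every closed orbit where the dimension is one. Then the derived category of the negative side embeds in that of the positive side. This also follows from the proof of Theorem \ref{thm:main}, with $H$ finite and $\mu$ locally constant.

\begin{proof}[Proof of Theorem \ref{thm:two}]
Choose generators of $R=k[V]^H$ which are homogeneous both for the degree on $V_1$ and for the polynomial degree on $V_2$. For $b\gg0$, a generator has positive degree exactly when it involves $V_2$. So $V^+$ is the locus where some invariant vanishing on $V_1$ is nonzero, and $V^-=V_1^-\times V_2$. Neither set depends on $b$.

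Let $u$ be the coordinate on $\mathbb A^1$, with $H\times\Gm$ acting trivially. Let $T=\Gm$ act on $V\times\mathbb A^1$ with degree $1$ on the coordinates of $V_2$, degree $0$ on those of $V_1$, and degree $-1$ on $u$. The quotient by $T$ is the map
\[
 q(v_1,v_2,u)=(v_1,uv_2).
\]
Consider the GIT quotients of $V\times\mathbb A^1$ by $H\times T\times\Gm$ defined by semi-invariants whose $T\times\Gm$-degree is a positive multiple of $(1,t)$. All the semi-stable loci lie in $V^+\times\mathbb A^1$. For $\pm t\gg0$, the semi-stable locus is $(V^+\times\mathbb A^1)\cap q^{-1}(V^\pm)$.

For $t\gg0$, this set is $V^+\times\{u\neq0\}$, and the quotient is $[V^+/(H\times\Gm)]$. For $t\ll0$, note that the $H$-orbits in $V^-$ are closed. So invariants separate any point of $V^-$ with $v_2\ne0$ from $V_1$. The semi-stable locus is therefore $V_1^-\times(V_2\setminus0)\times\mathbb A^1$. Its quotient is the blow up of $[V^-/(H\times\Gm)]$ along $v_2=0$, and pullback to this blow up is fully-faithful.

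It remains to check the sign on the finitely many walls in between. The group $H\times T$ has finite stabilizers on $V^+$, so all stabilizers on the walls have dimension at most one. Normalize a one-dimensional stabilizer as a rational cocharacter $(h,s-b,1)$ of $H\times T\times\Gm$. Its action on $V$ depends on $(h,s)$ but not on $b$, and it fixes a point of $V^+$. Conjugating $h$ into a maximal torus, the pair $(h,s)$ is determined by the set of weights occurring in that point. So there are finitely many such pairs, independently of $b$.

The degree of this cocharacter on $\det V^\vee$ is thus bounded, and its degree on $du$ is $b-s$. For $b\gg0$, it has positive degree on the canonical bundle of $V\times\mathbb A^1$. The derived category therefore grows at each wall as $t$ increases, and composing the embeddings proves the theorem.
\end{proof}

\begin{thebibliography}{DHKR}

\bibitem[ADS]{ADS} N. Addington, W. Donovan, E. Segal, \emph{The Pfaffian-Grassmannian equivalence revisited}, Algebr. Geom. 2 (2015).

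\bibitem[BFK]{BFK} M. Ballard, D. Favero, L. Katzarkov, \emph{Variation of geometric invariant theory quotients and derived categories}, J. Reine Angew. Math. 746 (2019); arXiv:1203.6643.

\bibitem[BPT]{BPT} C. Bu, T. P\u{a}durariu, Y. Toda, \emph{Semiorthogonal decompositions for stacks}, arXiv:2605.25976.

\bibitem[DHKR]{DHKR} W. Donovan, W. Hara, M. Kapustka, M. Rampazzo, \emph{Window categories for a simple $9$-fold flop of Grassmannian type}, arXiv:2510.06184.

\bibitem[Doy]{Doy} B. Doyle, \emph{Homological projective duality for the Pl\"ucker embedding of the Grassmannian}, arXiv preprint (2021).

\bibitem[Fon]{Fon} A. Fonarev, \emph{Minimal Lefschetz decompositions of the derived categories for Grassmannians}, Izv. Math. 77 (2013).

\bibitem[HL1]{HL} D. Halpern-Leistner, \emph{The derived category of a GIT quotient}, J. Amer. Math. Soc. 28 (2015).

\bibitem[HL2]{HL2} D. Halpern-Leistner, \emph{Derived $\Theta$-stratifications and the $D$-equivalence conjecture}, arXiv:2010.01127.

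\bibitem[HLK]{HLK} D. Halpern-Leistner, K. Kemboi, \emph{Full exceptional collections of vector bundles on rank-two linear GIT quotients}, arXiv:2202.12876.

\bibitem[HLS]{HLS} D. Halpern-Leistner, S. Sam, \emph{Combinatorial constructions of derived equivalences}, J. Amer. Math. Soc. 33 (2020).

\bibitem[KT]{KT} N. Koseki, Y. Toda, \emph{Derived categories of Thaddeus pair moduli spaces via d-critical flips}, Adv. Math. 391 (2021).

\bibitem[Lun]{Lun} D. Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France 33 (1973).

\bibitem[Orl]{Orl09} D. Orlov, \emph{Derived categories of coherent sheaves and triangulated categories of singularities}, Progr. Math. 270, Birkh\"auser (2009).

\bibitem[\v{S}VdB]{SVdB} \v{S}. \v{S}penko, M. Van den Bergh, \emph{Non-commutative resolutions of quotient singularities for reductive groups}, Invent. Math. 210 (2017).

\bibitem[Tha]{Tha} M. Thaddeus, \emph{Geometric invariant theory and flips}, J. Amer. Math. Soc. 9 (1996).

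\bibitem[Yeu]{Yeu} W.-K. Yeung, \emph{Weight truncation for wall-crossings in birational cobordisms}, arXiv:2001.10431.

\end{thebibliography}

\end{document}
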